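\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{property}[theo]{Property}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\vspace{3mm}}

\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\AI}{{\rm AInn}_0}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{A short proof of the homogeneity of the pure state space
for separable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
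We give a short proof that two pure states of a separable $C^*$-algebra
are conjugate under an asymptotically inner automorphism whenever their
GNS representations have the same kernel. This was shown for several
classes of nuclear algebras by Futamura, Kataoka, and Kishimoto, and in
general by Kishimoto, Ozawa, and Sakai, who relied on Haagerup's work on
amenability. Our proof uses an ultraproduct of Hilbert spaces and
textbook convexity theorems instead. It also shows that every
$C^*$-algebra has the uniform transitivity properties introduced by
Futamura, Kataoka, and Kishimoto.

\medskip
\hfill Mathematics Subject Classification: 46L40, 46L30
\end{abstract}

\section{Introduction}

An automorphism $\alpha$ of a $C^*$-algebra $A$ carries each pure state
$\om$ to a pure state $\om\alpha$, and one would like to know the orbits
of this action. Powers \cite{Pow} found that a UHF algebra has just one
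orbit, and Bratteli \cite{Br} carried the method over to AF algebras.

We write $\U(A)$ for the unitary group of $A$, a unit being adjoined if
there is none, and $\Ad u(x)=uxu^*$. Let $\AI(A)$ be the group of those
automorphisms which are point-norm limits $\lim_{t\to\infty}\Ad u_t$,
where $(u_t)_{t\geq0}$ is a norm-continuous path in $\U(A)$ with $u_0=1$.
These automorphisms are asymptotically inner and fix every closed ideal,
so they do not change the kernel of the GNS representation $\pi_\om$. The
homogeneity theorem says that there is no other obstruction: {\em if $A$
is separable and $\om,\ph$ are pure states with
$\ker\pi_\om=\ker\pi_\ph$, then $\ph=\om\alpha$ for some
$\alpha\in\AI(A)$.}

Futamura, Kataoka, and Kishimoto \cite{FKK} reduced this statement to a
local one: equivalent pure states which nearly agree on a large finite
set are joined by a path of almost central unitaries. They verified the
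local statement class by class, for approximately homogeneous algebras,
crossed products of AF algebras, the purely infinite algebras classified
by Kirchberg and Phillips, and the algebras of discrete amenable groups.
Kishimoto and Sakai \cite{KS} then treated all separable nuclear
algebras, and Kishimoto, Ozawa, and Sakai \cite{KOS} all separable ones
(see also \cite[Section 5.6]{FarB}).

The proof in \cite{KOS}, the simplest one known to us, makes an operator
almost central by averaging it over a kind of approximate diagonal. The
diagonal is obtained from Haagerup's invariant mean on the isometries of
an injective von Neumann algebra \cite{H1} and from a consequence of the
non-commutative Grothendieck inequality \cite{H2}. The operator to be
averaged comes from the perturbation lemmas for Gram matrices in
\cite{FKK}. It is available only when two subspaces are orthogonal, so an
auxiliary vector is needed, and representations whose range contains the
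compact operators are treated apart.

None of these steps occurs below. We pass to an ultraproduct in which the
two states agree exactly. There the Russo--Dye theorem gives a unitary in
the commutant which takes one vector almost to the other, and the
Hahn--Banach theorem brings its logarithm back to the algebra. The finite
set that results does not depend on the states, as it does in
\cite{KS,KOS}. Thus we obtain the local statement for arbitrary
$C^*$-algebras in the uniform version of \cite{FKK}.

The individual tools are known. Section 2 follows the intertwining
argument of \cite{FKK}. Lemma \ref{day} is an instance of Day's convexity
trick \cite{Day}. The closest precedent for our use of it is Farah's
bicommutant theorem \cite[Section 3]{Far}, where the same trick is applied
to an ultraproduct of irreducible representations; a related density
theorem for nuclear algebras is in \cite[Section 3]{CSSWW}. That vectors
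inducing the same state are nearly related by a unitary in the commutant
is a form of Uhlmann's theorem \cite{Uhl} (cf.\ \cite{LSW}). What is new,
as far as we know, is the observation that these tools prove the local
statement.

In Section 2 we formulate the local property and deduce homogeneity from
it. In Section 3 we show that all $C^*$-algebras have the property, which
proves the main result, Theorem \ref{main}. The last two sections are
supplements: Section 4 moves many pure states at once, and Section 5
bounds the length of the path. No result of \cite{FKK,KS,KOS} is used.

\section{Homogeneity of the pure state space}

For pure states we write $\om\sim\ph$ if they are vector states of one
irreducible representation. Kadison's transitivity theorem
\cite[2.8.3]{Dix} says that if $\rho$ is an irreducible representation of
a $C^*$-algebra $B$ on $\Hil$ and $S$ is a self-adjoint operator on a
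finite-dimensional subspace $L\subset\Hil$, then $\rho(k)|L=S$ for some
self-adjoint $k\in B$. We use it in the following form.

\begin{lem}\label{kad}
If $\rho$ is an irreducible representation of $B$ and $\zeta,\eta$ are
unit vectors, there is a self-adjoint $k\in B$ with
$e^{i\rho(k)}\zeta=\eta$ and $\|k\|\leq2\|\zeta-\eta\|$.
\end{lem}
\begin{pf}
Define $\theta\in[0,\pi]$ by $\cos\theta={\rm Re}\lan\zeta,\eta\ran$; then
$\theta\leq\pi\sin(\theta/2)\leq2\|\zeta-\eta\|$. On the span $L$ of
$\zeta,\eta$ some unitary with spectrum in $\{e^{\pm i\theta}\}$ takes
$\zeta$ to $\eta$. It is a scalar if $\dim L=1$; otherwise it is the one
with determinant $1$, whose trace is $2\cos\theta$. Write it as $e^{iS}$
with $S=S^*$ and $\|S\|\leq\theta$, and choose $k=k^*$ with
$\rho(k)|L=S$. Then truncate $k$ to $[-\theta,\theta]$ by functional
calculus, which does not alter $\rho(k)|L$.
\end{pf}

The letters $\F,\G$ always denote finite sets. We write
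$\om\approx_{\G,\delta}\ph$ if $|\om(x)-\ph(x)|<\delta$ for all $x\in\G$.
An {\em $(\F,\eps)$-path} is a norm-continuous path of unitaries
$(u_t)_{t\in[0,1]}$ such that $u_0=1$ and $\|[u_t,x]\|<\eps$ for all
$x\in\F$ and all $t$. Note that $\|[u,x]\|=\|\Ad u(x)-x\|=\|\Ad
u^*(x)-x\|$ for a unitary $u$. The following condition on a $C^*$-algebra
$A$ is Property 2.9 of \cite{FKK}.

\begin{property}\label{P}
To each $\F\subset A$ and $\eps>0$ there correspond $\G\subset A$ and
$\delta>0$ as follows. Whenever $\om\sim\ph$ are pure states of a
$C^*$-algebra $B\supset A$ and $\om\approx_{\G,\delta}\ph$, some
$(\F,\eps)$-path $(u_t)$ in $\U(B)$ satisfies $\ph=\om\Ad u_1$.
\end{property}

We then say that $(\G,\delta)$ {\em controls} $(\F,\eps)$. This remains
true if $\G$ is enlarged or $\delta$ is decreased. By Lemma \ref{kad},
$(\emptyset,1)$ controls $(\emptyset,\eps)$.

The first part of the next lemma is standard (cf.\ \cite[3.4]{Dix}).

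\begin{lem}\label{dense}
Let $\om,\ph$ be pure states of $A$ with $\ker\pi_\om=\ker\pi_\ph$.
\begin{enumerate}
\item $\ph$ is a weak$^*$ limit of pure states equivalent to $\om$.
\item If $(\G,\delta)$ controls $(\F,\eps)$ and
$\om\approx_{\G,\delta}\ph$, then for any $\G'\subset A$ and $\delta'>0$
there is an $(\F,\eps)$-path $(u_t)$ in $\U(A)$ with $\om\Ad
u_1\approx_{\G',\delta'}\ph$.
\end{enumerate}
\end{lem}
\begin{pf}
Let $X$ be the set of vector states of $\pi_\om$. As $\ph$ factors
through $\pi_\om$, we have $\ph(a)\leq\max{\rm
Spec}\,\pi_\om(a)=\sup_{\psi\in X}\psi(a)$ for $a=a^*\in A$. By the
Hahn--Banach theorem $\ph$ lies in the weak$^*$-closed convex hull of
$X$. Being pure, it is an extreme point of this compact set, so it lies
in the closure of $X$ by Milman's converse to the Krein--Milman theorem.
This proves (1).

For (2) take $\tau\sim\om$ so near $\ph$ that
$\tau\approx_{\G',\delta'}\ph$ and still $\om\approx_{\G,\delta}\tau$.
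Then $\tau=\om\Ad u_1$ for some $(\F,\eps)$-path.
\end{pf}

\begin{theo}\label{inter}
Let $A$ be a separable $C^*$-algebra with Property \ref{P}, and let
$(\G,\delta)$ control $(\F,\eps/2)$. Let $\om,\ph$ be pure states of $A$
with $\ker\pi_\om=\ker\pi_\ph$ and $\om\approx_{\G,\delta}\ph$. Then there
is a continuous path $(u_t)_{t\geq0}$ in $\U(A)$ with $u_0=1$ such that
$\Ad u_t$ converges to an automorphism $\alpha$, $\ph=\om\alpha$, and
$\|[u_t,x]\|<\eps$ for all $x\in\F$ and $t\geq0$.
\end{theo}
\begin{pf}
Fix a dense sequence $(x_k)_{k\geq1}$ in $A$ and put
$\eps_n=2^{-n-1}\eps$. We construct unitaries $w_n$, beginning with
$w_0=w_1=1$. As soon as $w_n$ is known, we set
$$
\sigma_n=\begin{cases}\om\Ad w_n&(n\text{ even}),\\
\ph\Ad w_n&(n\text{ odd}),\end{cases}
\qquad
\F_n=\F\cup\{x_k,\ w_n^*x_kw_n\mid 1\leq k\leq n\},
$$
and choose $(\G_n,\delta_n)$ controlling $(\F_n,\eps_n)$. We take
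$(\G_0,\delta_0)=(\G,\delta)$, and for $n\geq1$ we require that
$x_1,\ldots,x_n\in\G_n$ and $\delta_n\leq1/n$. All the $\sigma_n$ are pure
and have the same GNS kernel. The condition to be maintained is
\begin{equation}\label{close}
\sigma_n\approx_{\G_n,\delta_n}\sigma_{n+1},
\end{equation}
which for $n=0$ is the hypothesis. Suppose that $w_0,\ldots,w_{n+1}$ are
known and (\ref{close}) holds for $n$. Lemma \ref{dense}(2) gives an
$(\F_n,\eps_n)$-path $(u_{n,t})$ with $\sigma_n\Ad
u_{n,1}\approx_{\G_{n+1},\delta_{n+1}}\sigma_{n+1}$. Put
$w_{n+2}=w_nu_{n,1}$. Then $\sigma_{n+2}=\sigma_n\Ad u_{n,1}$, so
(\ref{close}) holds for $n+1$.

Join the even and the odd steps into two continuous paths starting at $1$:
$$
v_{m+t}=w_{2m}u_{2m,t},\qquad v'_{m+t}=w_{2m+1}u_{2m+1,t}\qquad
(m=0,1,\ldots;\ t\in[0,1]).
$$
For $k\leq n$ we have
\begin{align*}
\|\Ad(w_nu_{n,t})(x_k)-\Ad w_n(x_k)\|&=\|[u_{n,t},x_k]\|<\eps_n,\\
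\|\Ad(w_nu_{n,t})^*(x_k)-\Ad w_n^*(x_k)\|&=\|[u_{n,t},w_n^*x_kw_n]\|<\eps_n.
\end{align*}
Since $\sum\eps_n<\infty$, the isometries $\Ad v_t$ and $\Ad v_t^*$
converge at each $x_k$ as $t\to\infty$, and hence on all of $A$. Their
limits are inverse to each other, so $\beta=\lim\Ad v_t$ is an
automorphism. The same holds for $\beta'=\lim\Ad v'_t$, and (\ref{close})
gives $\om\beta=\ph\beta'$.

Put $u_t=v_t(v'_t)^*$. Then $\Ad u_t$ converges to
$\alpha=\beta(\beta')^{-1}$, and $\om\alpha=\ph$. Each $u_t$ is a product
of unitaries $u_{n,s}^{\pm1}$ in which no $n$ occurs twice. Hence
$\|[u_t,x]\|<\sum_{n\geq0}\eps_n=\eps$ for $x\in\F$.
\end{pf}

\section{Arbitrary $C^*$-algebras}

We now verify Property \ref{P}. The first lemma is Kaplansky's density
theorem with control of commutators.

\begin{lem}\label{day}
Let $\rho$ be a non-degenerate representation of a $C^*$-algebra $B$ on
$\Hil$, let $\F\subset B$ and $\eps>0$, and let $T\in\rho(B)''$ be
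self-adjoint with $\|[T,\rho(x)]\|<\eps$ for $x\in\F$. Then there is a net
of self-adjoint elements $h\in B$ satisfying
$$
\|h\|\leq\|T\|,\qquad \|[h,x]\|<\eps\quad(x\in\F),
$$
along which $\rho(h)\to T$ and $e^{i\rho(h)}\to e^{iT}$ strongly.
\end{lem}
\begin{pf}
The normal extension of $\rho$ to $B^{**}$ maps a direct summand
$zB^{**}$ isomorphically onto $\rho(B)''$. Let $\tilde T\in zB^{**}$
correspond to $T$. Then $\|\tilde T\|=\|T\|$, and $\|[\tilde
T,x]\|=\|[T,\rho(x)]\|$ because $[\tilde T,x]$ also lies in $zB^{**}$.

Given a finite set $X\subset\Hil$, consider in the Banach space
$B^{\F}\oplus\Hil^X$ the convex set of all elements
$$
\Big(\big([h,x]-y_x\big)_{x\in\F},\ \big(\rho(h)\xi-T\xi\big)_{\xi\in X}\Big),
$$
where $h=h^*\in B$, $\|h\|\leq\|\tilde T\|$, $y_x\in B$, and
$\|y_x\|\leq\|[\tilde T,x]\|$. The unit ball of $B$ is weak$^*$-dense in
that of $B^{**}$ (Goldstine's theorem). So we can let $h$ tend to $\tilde
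T$ and each $y_x$ to $[\tilde T,x]$ in the weak$^*$ topology, taking real
parts to keep $h$ self-adjoint. Then $[h,x]-y_x\to0$ weakly in $B$ and
$\rho(h)\xi-T\xi\to0$ weakly in $\Hil$.

Thus $0$ is in the weak closure of the convex set, and therefore in its
norm closure. An element of small enough norm yields an $h$ with
$\|[h,x]\|<\eps$ for $x\in\F$ and with $\rho(h)$ as near $T$ on $X$ as we
please. This gives the net. The exponential is strongly continuous on
bounded sets, where it is a uniform limit of polynomials.
\end{pf}

The second lemma solves our problem in $\B(\Hil)$. The representations in
it may be reducible or degenerate.

\begin{lem}\label{key}
Let $A$ be a $C^*$-algebra, $\F\subset A$, and $\eps>0$. There are
$\G\subset A$ and $\delta>0$ with the following property. If $\rho$ is a
representation of $A$ on $\Hil$ and $\xi,\eta\in\Hil$ are unit vectors
with
$$
|\lan\rho(x)\xi,\xi\ran-\lan\rho(x)\eta,\eta\ran|<\delta\quad(x\in\G),
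$$
then some self-adjoint $T\in\B(\Hil)$ satisfies
$$
\|T\|\leq\pi,\qquad\|[T,\rho(x)]\|<\eps\quad(x\in\F),\qquad
\|e^{iT}\xi-\eta\|<\eps.
$$
\end{lem}
\begin{pf}
Suppose that each pair $\iota=(\G,\delta)$ has a counterexample
$(\rho_\iota,\Hil_\iota,\xi_\iota,\eta_\iota)$. Direct the pairs by
increasing $\G$ and decreasing $\delta$, and fix an ultrafilter
$\mathcal V$ containing all tails. Let $\K$ be the ultraproduct of the
$\Hil_\iota$, that is, the Hilbert space of bounded families
$(\zeta_\iota)$ with inner product $\lim_{\mathcal
V}\lan\zeta_\iota,\zeta'_\iota\ran$, modulo null vectors. The
$C^*$-algebra $D=\prod_\iota\B(\Hil_\iota)$ of bounded families has a
coordinatewise representation $\sigma$ on $\K$. Every rank-one operator
on $\K$ comes from a family of operators of rank at most one, so
$\sigma(D)''=\B(\K)$.

Put $\hat x=(\rho_\iota(x))\in D$ for $x\in A$. The unit vectors
$\xi=(\xi_\iota)$ and $\eta=(\eta_\iota)$ define the same state on the
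$*$-algebra $M=\{\sigma(\hat x)\mid x\in A\}+\C1$. Hence $a\xi\mapsto
a\eta$ $(a\in M)$, extended by zero on $(M\xi)^\perp$, defines a partial
isometry $V\in M'$ with $\lan V\xi,\eta\ran=1$. By the Russo--Dye theorem
\cite{RD}, the closed unit ball of $M'$ is the closed convex hull of its
unitaries. So some unitary $W\in M'$ has ${\rm Re}\lan
W\xi,\eta\ran>1-\eps^2/2$, which means that $\|W\xi-\eta\|<\eps$. By Borel
functional calculus $W=e^{iS}$ with $S=S^*\in M'$ and $\|S\|\leq\pi$.

Since $S\in\sigma(D)''$ commutes with every $\sigma(\hat x)$, Lemma
\ref{day} gives a self-adjoint $h=(h_\iota)\in D$ such that
$$
\|h\|\leq\pi,\qquad\|[h,\hat x]\|<\eps\quad(x\in\F),\qquad
\|e^{i\sigma(h)}\xi-\eta\|<\eps.
$$
The first two inequalities hold in every coordinate. The last says that
$\lim_{\mathcal V}\|e^{ih_\iota}\xi_\iota-\eta_\iota\|<\eps$. So for some
$\iota$ the operator $T=h_\iota$ satisfies the conclusion, a
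contradiction.
\end{pf}

\begin{theo}\label{all}
Every $C^*$-algebra $A$ has Property \ref{P}.
\end{theo}
\begin{pf}
After rescaling we may assume that $\F$ lies in the unit ball. Let
$0<\gamma\leq\eps/5$ and take $(\G,\delta)$ from Lemma \ref{key} for
$(\F,\gamma)$. Let $\om\sim\ph$ be pure states of $B\supset A$ with
$\om\approx_{\G,\delta}\ph$. Realize $\ph$ and $\om$ by unit vectors
$\xi$ and $\eta$, respectively, in an irreducible representation $\rho$
of $B$ on $\Hil$.

Lemma \ref{key}, applied to $\rho|A$, gives an operator $T$ in
$\B(\Hil)=\rho(B)''$. Lemma \ref{day} turns it into a self-adjoint $h\in
B$ with
$$
\|[h,x]\|<\gamma\quad(x\in\F),\qquad\|e^{i\rho(h)}\xi-\eta\|<\gamma.
$$
Lemma \ref{kad} gives a self-adjoint $k\in B$ with $\|k\|<2\gamma$ and
$e^{i\rho(k)}e^{i\rho(h)}\xi=\eta$. Put $u_t=e^{itk}e^{ith}$. Then
$\rho(u_1)\xi=\eta$, so $\om\Ad u_1=\ph$. Differentiating
$e^{ita}xe^{-ita}$ shows that $\|[e^{ita},x]\|\leq|t|\,\|[a,x]\|$ for
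self-adjoint $a$. Hence for $x\in\F$ and $t\in[0,1]$,
$$
\|[u_t,x]\|\leq\|[k,x]\|+\|[h,x]\|<4\gamma+\gamma\leq\eps.
$$
\end{pf}

Theorems \ref{inter} and \ref{all} together give the main result. Its
first assertion is the case $\F=\G=\emptyset$.

\begin{theo}\label{main}
Let $A$ be a separable $C^*$-algebra. If $\om,\ph$ are pure states of $A$
with $\ker\pi_\om=\ker\pi_\ph$, then $\ph=\om\alpha$ for some
$\alpha\in\AI(A)$. In particular, $\AI(A)$ is transitive on the pure
states when $A$ is simple.

Moreover, for each $\F\subset A$ and $\eps>0$ there are $\G\subset A$ and
$\delta>0$, independent of the states, such that if also
$\om\approx_{\G,\delta}\ph$, then $\alpha$ and a path $(u_t)$ defining it
can be chosen with $\|\Ad u_t(x)-x\|<\eps$ for all $x\in\F$ and $t\geq0$.
\end{theo}

\section{Strong transitivity}

The same argument handles several states at once. We use the full form of
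Kadison's theorem \cite[2.8.3]{Dix}: for mutually inequivalent
irreducible representations $\rho_1,\ldots,\rho_m$ of $B$ on
$\Hil_1,\ldots,\Hil_m$, self-adjoint operators on finite-dimensional
subspaces of the $\Hil_j$ can all be interpolated by one self-adjoint
element of $B$. In particular
$(\bigoplus_j\rho_j)(B)''=\bigoplus_j\B(\Hil_j)$. The next proposition
says that every $C^*$-algebra has Property 7.1 of \cite{FKK}.

\begin{prop}\label{many}
Given a $C^*$-algebra $A$, $\F\subset A$, and $\eps>0$, choose
$(\G,\delta)$ as in the proof of Theorem \ref{all}. Let
$\om_1,\ldots,\om_m$ be mutually inequivalent pure states of a
$C^*$-algebra $B\supset A$, and let $\ph_j\sim\om_j$ with
$\om_j\approx_{\G,\delta}\ph_j$ for each $j$. Then there is an
$(\F,\eps)$-path $(u_t)$ in $\U(B)$ with $\ph_j=\om_j\Ad u_1$ for all $j$.
\end{prop}
\begin{pf}
For each $j$ take $\rho_j,\xi_j,\eta_j,T_j$ as in that proof. Lemma
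\ref{day}, applied to $\bigoplus_j\rho_j$ and $\bigoplus_jT_j$, gives one
$h$ with $\|[h,x]\|<\gamma$ for $x\in\F$ and
$\|e^{i\rho_j(h)}\xi_j-\eta_j\|<\gamma$ for all $j$. The proof of Lemma
\ref{kad}, with truncation at the largest of the $m$ angles, gives one
$k$ with $\|k\|<2\gamma$ and $e^{i\rho_j(k)}e^{i\rho_j(h)}\xi_j=\eta_j$
for all $j$. Take $u_t=e^{itk}e^{ith}$ as before.
\end{pf}

The following contains Theorems 7.3 and 7.5 of \cite{FKK}, for all
separable algebras.

\begin{theo}
Let $A$ be a separable $C^*$-algebra, $J$ a finite or countable set, and
$J_0\subset J$ a finite subset. Let $(\om_j)_{j\in J}$ and $(\ph_j)_{j\in
J}$ be two families, each consisting of mutually inequivalent pure
states, with $\ker\pi_{\om_j}=\ker\pi_{\ph_j}$ for all $j$. Then there is
an $\alpha\in\AI(A)$ such that $\om_j\alpha=\ph_j$ for $j\in J_0$ and
$\om_j\alpha\sim\ph_j$ for all $j\in J$.
\end{theo}
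\begin{pf}
Exhaust $J$ by finite sets $J_0\subset J_1\subset\cdots$. We run the
construction of Theorem \ref{inter} with $\F=\G=\emptyset$, choosing each
$(\G_n,\delta_n)$ so that the conclusion of Proposition \ref{many} holds
for $(\F_n,\eps_n)$. For $n=0$ the empty set will do, by Kadison's
theorem. Let $\sigma_{n,j}$ be $\om_j\Ad w_n$ or $\ph_j\Ad w_n$ according
as $n$ is even or odd. We maintain (\ref{close}) for the states
$\sigma_{n,j},\sigma_{n+1,j}$ with $j\in J_n$.

Suppose that this holds for $n$. For $j\in J_n$, Lemma \ref{dense}(1)
gives $\tau_j\sim\sigma_{n,j}$ with
$\tau_j\approx_{\G_n,\delta_n}\sigma_{n,j}$ and
$\tau_j\approx_{\G_{n+1},\delta_{n+1}}\sigma_{n+1,j}$. Proposition
\ref{many} gives one path $(u_{n,t})$ with $\sigma_{n,j}\Ad
u_{n,1}=\tau_j$ for all these $j$. With $w_{n+2}=w_nu_{n,1}$, condition
(\ref{close}) holds for $n+1$ and $j\in J_n$.

No condition has yet been imposed on an index $j\in J_{n+1}\setminus
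J_n$. For such $j$ we replace $\om_j$ (if $n$ is even) or $\ph_j$ (if $n$
is odd) by an equivalent pure state. This moves $\sigma_{n+2,j}$ to any
desired point of its equivalence class, so by Lemma \ref{dense}(1) we can
arrange (\ref{close}) for $n+1$ and $j$ as well.

Each pair is altered at most once, and never for $j\in J_0$. The
convergence argument is unchanged and gives an $\alpha\in\AI(A)$ with
$\om_j\alpha=\ph_j$ for all the altered pairs and all the unaltered ones.
Since automorphisms preserve equivalence, the theorem follows.
\end{pf}

\section{Remarks on Property \ref{P}}

The path in Theorem \ref{all} has length at most
$\|h\|+\|k\|<\pi+2\gamma$. The excess can be removed by adjusting a
phase, which shows that every $C^*$-algebra has Property 8.1 of
\cite{FKK} with the constant $\pi$.

\begin{prop}
For every $C^*$-algebra, the path in Property \ref{P} can be required to
have length at most $\pi$.
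\end{prop}
\begin{pf}
We claim that for $\eps<1/16$, Lemma \ref{key} holds with
$\|T\|\leq\pi-2\eps$, provided that $\eta$ may be replaced in the
conclusion by $\lambda\eta$ for some $\lambda\in\T$.

In the proof of that lemma choose $W$ with $\|W\xi-\eta\|<\eps/2$. Let
$E_\lambda$ be the spectral projection of $\lambda W$ for the arc
$\{e^{i\theta}\mid|\theta-\pi|\leq2\eps\}$. The mean of
$\|E_\lambda\xi\|^2$ over $\lambda\in\T$ is $2\eps/\pi<1/16$, so
$\|E_\lambda\xi\|<1/4$ for some $\lambda$. Write $\lambda W=e^{iS_0}$ with
$S_0=S_0^*\in M'$ and $\|S_0\|\leq\pi$, and let $S$ be $S_0$ truncated to
$[-\pi+2\eps,\pi-2\eps]$. Then $\|e^{iS}\xi-\lambda
W\xi\|\leq2\eps\|E_\lambda\xi\|<\eps/2$, whence
$\|e^{iS}\xi-\lambda\eta\|<\eps$. The rest of that proof applies to this
$S$ and proves the claim.

Now take $\gamma<1/16$ in the proof of Theorem \ref{all}. The vector
$\lambda\eta$ defines the same state as $\eta$, and the path has length
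at most $\|h\|+\|k\|\leq(\pi-2\gamma)+2\gamma=\pi$.
\end{pf}

Since these properties hold universally, the results of \cite{FKK} on
particular classes (Theorems 3.9, 4.1, 4.2, 5.2, and 6.1 there) are
special cases of Theorems \ref{all} and \ref{main}, and no permanence
properties need to be checked. We note, however, that Lemma \ref{key} is
proved by compactness and gives no explicit description of $\G$ and
$\delta$.

\small
\begin{thebibliography}{99}

\bibitem{Br} O. Bratteli, Inductive limits of finite dimensional
$C^*$-algebras, Trans. Amer. Math. Soc. 171 (1972), 195--234.

\bibitem{CSSWW} E. Christensen, A. M. Sinclair, R. R. Smith, S. A. White,
and W. Winter, Perturbations of nuclear $C^*$-algebras, Acta Math. 208
(2012), 93--150.

\bibitem{Day} M. M. Day, Amenable semigroups, Illinois J. Math. 1 (1957),
509--544.

\bibitem{Dix} J. Dixmier, {\em $C^*$-algebras}, North-Holland, 1977.

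\bibitem{Far} I. Farah, A new bicommutant theorem, Pacific J. Math. 288
(2017), 69--85.

\bibitem{FarB} I. Farah, {\em Combinatorial set theory of
$C^*$-algebras}, Springer, 2019.

\bibitem{FKK} H. Futamura, N. Kataoka, and A. Kishimoto, Homogeneity of
the pure state space for separable $C^*$-algebras, Internat. J. Math. 12
(2001), 813--845; arXiv:math/0104257.

\bibitem{H1} U. Haagerup, All nuclear $C^*$-algebras are amenable,
Invent. Math. 74 (1983), 305--319.

\bibitem{H2} U. Haagerup, The Grothendieck inequality for bilinear forms
on $C^*$-algebras, Adv. in Math. 56 (1985), 93--116.

\bibitem{KOS} A. Kishimoto, N. Ozawa, and S. Sakai, Homogeneity of the
pure state space of a separable $C^*$-algebra, Canad. Math. Bull. 46
(2003), 365--372; arXiv:math/0110152.

\bibitem{KS} A. Kishimoto and S. Sakai, Homogeneity of the pure state
space for the separable nuclear $C^*$-algebras, arXiv:math/0104258.

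\bibitem{LSW} L. van Luijk, A. Stottmeister, and H. Wilming, Uniqueness
of purifications is equivalent to Haag duality, arXiv:2509.12911.

\bibitem{Pow} R. T. Powers, Representations of uniformly hyperfinite
algebras and their associated von Neumann rings, Ann. of Math. 86 (1967),
138--171.

\bibitem{RD} B. Russo and H. A. Dye, A note on unitary operators in
$C^*$-algebras, Duke Math. J. 33 (1966), 413--416.

\bibitem{Uhl} A. Uhlmann, The ``transition probability'' in the state
space of a $*$-algebra, Rep. Math. Phys. 9 (1976), 273--279.

\end{thebibliography}
\end{document}
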